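\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tP}{\widetilde{P}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\hZ}{\widehat{Z}}

\title{Online Fair Division: The Optimal Guarantee for\\ Approximate Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online fair division, $m$ indivisible goods arrive one by one, and each must be given at once to one of $n$ agents with additive valuations. We ask how well proportionality up to one good (PROP1) can be approximated against an adaptive adversary when nothing is known about future goods. Du and Sun proved that the optimal ratio $\rho^*(n,m)$ is $\Omega(\frac{1}{\log (nm)})$ and, for large $m$, is $O(\frac{n\log\log m}{\log m})$. They asked for the gap to be closed for fixed $n$.

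We close it for all $n$ and $m$, and determine $1/\rho^*$ up to an absolute \emph{additive} constant:
\[
\frac{1}{\rho^*(n,m)}=\frac{n-1}{n}\,z+O(1),\qquad\text{where } z^{(n-1)z}=m .
\]
The bound is attained by a deterministic algorithm that does not know $m$. For fixed $n$, the optimal ratio is therefore $(1+o(1))\frac{n\ln\ln m}{\ln m}$. A constant ratio is achievable exactly when $m=2^{O(n)}$, and we obtain ratio $\frac12-o(1)$ when $m=2^{o(n)}$.

We also consider algorithms that receive predictions of each agent's maximum item value. Among algorithms that are $\frac12$-PROP1 under accurate predictions, the best guarantee under arbitrary predictions is $\Theta(\min\{1,\frac{n}{\log m}\})$.
\end{abstract}

\section{Introduction}

Many allocation decisions cannot wait until all resources are known. A food bank, for instance, has to pass on a perishable donation before it learns what will be donated next \cite{AAGW15}. \emph{Online fair division} models this situation. A sequence of $m$ indivisible goods is to be divided among $n\ge 2$ agents with nonnegative additive valuations. The values of a good become known when it arrives, and its recipient must be fixed at that moment. The sequence is chosen by an adaptive adversary, who sees all earlier decisions.

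An allocation is \emph{proportional up to one good} (PROP1) if every agent would have a $1/n$ fraction of her total value after adding one more good to her bundle \cite{CFS17}. It is $\alpha$-PROP1 if she would have an $\alpha/n$ fraction. Offline, PROP1 can always be satisfied. Online, Choo et al.~\cite{Choo} showed that several greedy rules guarantee no positive factor, and Neoh and Teh~\cite{NT} and Du and Sun~\cite{DS} independently proved that no algorithm guarantees a factor depending only on $n$. The object of interest is thus the optimal factor $\rho^*(n,m)$ as a function of both parameters.

The best bounds we are aware of are those of Du and Sun~\cite{DS}:
\[
\Omega\Big(\frac{1}{\log(nm)}\Big)\;\le\;\rho^*(n,m)\;\le\;\frac{4n\log\log m}{\log m},
\]
where the second inequality holds for sufficiently large $m$. They also gave an algorithm that uses \emph{maximum item value} (MIV) predictions. It is $\frac12$-PROP1 if the predictions are accurate and $\Omega(\frac1{\log(nm)})$-PROP1 in any case.

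Three questions arise. First, is the $\log\log m$ factor achievable for fixed $n$? This is the first open problem in \cite{DS}. Second, what is the dependence on $n$? The known guarantee deteriorates as $n$ grows, whereas the impossibility bound allows it to improve linearly. Third, can an algorithm benefit from accurate predictions and keep the optimal guarantee when they fail? We answer all three.

\subsection{Our Contributions}

For $n\ge2$ and $m\ge1$, let $z(n,m)$ be the unique $z\ge1$ with $z^{(n-1)z}=m$.

\begin{theorem}\label{thm:main}
For all $n\ge 2$ and $m\ge1$,
\[
\frac{n-1}{n}\big(z(n,m)-2\big)\;\le\;\frac{1}{\rho^*(n,m)}\;\le\;\frac{n-1}{n}\big(z(n,m)+1100\big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $x=\frac{\ln m}{n}$. Then $\rho^*(n,m)=\Theta\big(\frac{\ln(2+x)}{1+x}\big)$ for all $n$ and $m$, with absolute constants. As $x\to\infty$, we have $\rho^*(n,m)=(1+o(1))\frac{\ln x}{x}$, uniformly in $n$. In particular, $\rho^*(n,m)=(1+o(1))\frac{n\ln\ln m}{\ln m}$ for every fixed $n$.
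\end{corollary}

\paragraph{Without additional information: the algorithm.}
The guarantee in Theorem~\ref{thm:main} is achieved after every round by one deterministic algorithm, which is not given $m$ (Theorem~\ref{thm:alg}). For large $m$ it improves on \cite{DS} by a factor of order $n\log\log m$. We have not optimized the constant $1100$. When there are fewer goods, a simpler algorithm gives the better factor $\frac12\exp(-\sqrt{2\ln(n+m)/n})$ (Theorem~\ref{thm:half}). For $m=2^{o(n)}$ this tends to $\frac12$, the factor that \cite{DS} obtain with accurate predictions.

\paragraph{Without additional information: an impossibility result.}
The other inequality comes from an explicit adversary with values in $[0,1]$ (Theorem~\ref{thm:lb}). It succeeds against every sequence of recipients. Hence it also defeats algorithms that know $m$, and it defeats randomized algorithms with probability one.

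\paragraph{Consistency and robustness.}
We give a black-box transformation that makes any algorithm for accurate MIV predictions robust (Theorem~\ref{thm:robust}). Together with results of \cite{NT,DS}, it yields an algorithm that is $\frac12$-PROP1 under accurate predictions and $\Omega(\min\{1,\frac n{\log m}\})$-PROP1 under arbitrary ones. This order is optimal for every algorithm with a constant guarantee under accurate predictions (Theorem~\ref{thm:robust-lb}). So the answer to the third question is negative: for fixed $n$, the price is a factor of $\Theta(\log\log m)$.

\subsection{Technical Overview}

\paragraph{Algorithms.}
Each agent has a nonnegative score, and the allocation is $\frac nR$-PROP1 while all scores are at most $R$. A good of normalized value $y_i\in[0,1]$ raises the score of agent $i$ by $y_i$ if she misses it, and lowers it by $(R-1)y_i$, but not below zero, if she receives it. As in \cite{BKPP18,DS}, we allocate greedily with respect to an exponential potential. The improvement comes from two changes to the potential.

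The first change is to sort the agents by score and add twice the rank to each exponent. A recipient can then trade her score reduction for a move backwards in the order, and every agent she passes gains a rank. In this way one good reduces the terms of a whole interval of agents. The ranks shift scores by only $O(n)$, and they allow the base of the exponential to grow with $R/n$.

The second change raises this base to $\frac{R}{n-1}-O(1)$, which matches the adversary. We cut the order into clusters, use the cube of the ranked potential within each cluster, and minimize over all ways of cutting. In a minimizer, the weights of different clusters are far apart. In any round, all clusters but one are therefore either negligible or so heavy that they respond almost linearly to the good.

\paragraph{Counterexamples.}
We refine the two-agent constructions of \cite{NT,DS}. There, goods of geometrically increasing value to one agent are used to make another agent miss many goods in a row, and Neoh and Teh~\cite{NT} restart the list whenever the second agent is served. We let $n-1$ agents share the first role. This lowers the ratio of the geometric sequence from order $R$ to exactly $\frac{R}{n-1}$.

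\subsection{Further Related Work}

\paragraph{Online fair division.}
See \cite{AW20} for a survey. Benad\`e et al.~\cite{BKPP18} study additive envy, and Kahana et al.~\cite{KSH} bound the additive deficit from proportionality in units of the largest missed good. Against an oblivious adversary, randomization gives PROP1 guarantees that do not depend on $m$ \cite{Choo,CL,CTW}. In particular, Cohen et al.~\cite{CTW} obtain $\Omega(1/\log\log(n/\delta))$ with probability $1-\delta$. Our guarantees depend on $m$, but they are deterministic and hold for adaptive inputs. Biburger et al.~\cite{BMS} prove tight bounds for identical valuations under eligibility constraints, with a different benchmark. Our score dynamics resemble cup games, for a variant of which Kuszmaul and Narayanan~\cite{KN} determine the tradeoff between time and backlog.

\paragraph{Fair division with predictions.}
Exact PROP1 is possible if total values are known \cite{NPT}. MIV predictions were introduced in \cite{Choo} with a guarantee of $\frac1n$, which was improved to $\frac12$ in \cite{DS} and to $\frac{19}{30}$ in \cite{NT}. The terms consistency and robustness come from the study of learning-augmented algorithms \cite{LV}.

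\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$. The set of agents is $N=[n]$, and the goods $M=\{g_1,\dots,g_m\}$ are indexed in order of arrival. Agent $i$ has an additive valuation $v_i\colon 2^M\to\mathbb R_{\ge0}$. In round $t$, the algorithm learns $v_1(g_t),\dots,v_n(g_t)$ and irrevocably chooses the recipient $i_t$ of $g_t$.

We use the notation of \cite{DS}. At the end of round $t$, agent $i$ has value $V_i^t$ for all goods so far and value $B_i^t$ for her own bundle. Her largest value for a good given to someone else is $U_i^t$, with $U_i^t=0$ if there is no such good. We drop $t$ when it is clear.

\begin{definition}[$\alpha$-PROP1]
For $\alpha\in[0,1]$, the allocation after round $t$ is \emph{$\alpha$-PROP1} if $B_i^t+U_i^t\ge\alpha V_i^t/n$ for every $i\in N$.
\end{definition}

Let $\rho^*(n,m)$ be the supremum of all $\alpha\in[0,1]$ for which some deterministic online algorithm returns an $\alpha$-PROP1 allocation on every instance with $n$ agents and $m$ goods. This definition allows the algorithm to depend on $m$, although ours do not.

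In Section~\ref{sec:pred}, the algorithm is not given $m$, but receives predictions $p_1,\dots,p_n\ge0$ at the start. They are \emph{accurate} if $p_i=\max_{g\in M}v_i(g)$ for all $i$. An algorithm is \emph{$\beta$-consistent} if its final allocation is $\beta$-PROP1 whenever the predictions are accurate. Its \emph{robustness} on $m$ goods is the factor it guarantees under arbitrary predictions.

\section{Without Additional Information}

\subsection{Without Additional Information: A Ranked Potential}

We first describe the allocation rule for a general potential. Fix thresholds $n\le R_0\le R_1\le\cdots$. The \emph{normalized value} of $g_t$ for agent $i$ is
\[
y_i^t=\frac{v_i(g_t)}{\max\{U_i^{t-1},v_i(g_t)\}}\in[0,1],
\]
where $0/0=0$. Her \emph{score} is defined by $k_i^0=0$ and
\begin{equation}\label{eq:score}
k_i^t=\begin{cases}
k_i^{t-1}+y_i^t&\text{if } i\ne i_t,\\
\max\{0,\;k_i^{t-1}-(R_t-1)y_i^t\}&\text{if } i=i_t.
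\end{cases}
\end{equation}
This is a variant of the normalized score in the impossibility proofs of \cite{DS,NT}. Deficits truncated at zero also appear in \cite{CTW}.

\begin{lemma}\label{lem:score}
For any choice of recipients, if $k_i^t\le R_t$ for all $i$, then the allocation after round $t$ is $\frac{n}{R_t}$-PROP1.
\end{lemma}
\begin{proof}
It suffices to show $V_i^t-R_tB_i^t\le k_i^tU_i^t$. This holds for $t=0$. For $t\ge1$, induction and $R_t\ge R_{t-1}$ give $V_i^{t-1}-R_tB_i^{t-1}\le k_i^{t-1}U_i^{t-1}\le k_i^{t-1}U_i^t$. If $i$ misses $g_t$, the left side increases by $v_i(g_t)=y_i^tU_i^t$. If she receives it, the left side decreases by $(R_t-1)v_i(g_t)\ge(R_t-1)y_i^tU_i^t$. In both cases the claim follows from \eqref{eq:score}.
\end{proof}

Given $k\in\mathbb R^n$, $y\in[0,1]^n$ and $R$, write
\[
k[i]=k+y-Ry_i\mathbf e_i,
\]
where $\mathbf e_i$ is the $i$th unit vector. This is the score vector before truncation if agent $i$ receives the good. Algorithm~\ref{alg} chooses $i$ so as to minimize a potential of this vector.

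\begin{algorithm}[ht]
\caption{Greedy allocation with a potential}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Thresholds $R_t$ and potentials $F_t\colon\mathbb R^n\to\mathbb R_{>0}$ for $t\ge0$.
\STATE Set $k^0=0$.
\WHILE{a good $g_t$ arrives}
\STATE Compute $y^t$, and form $k[1],\dots,k[n]$ from $k=k^{t-1}$, $y=y^t$ and $R=R_t$.
\STATE Give $g_t$ to the agent $i_t$ of smallest index in $\arg\min_{i\in N}F_t(k[i])$.
\STATE Compute $k^t$ by \eqref{eq:score}.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Suppose that there are numbers $\varepsilon_t\ge0$ such that, for all $t$, $k$ and $y$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $F_t(k)\le1$, then $\max_ik_i\le R_t$ and $F_{t+1}(k)\le F_t(k)$;
\item $\min_iF_t(k[i])\le F_t(k)$, where $k[i]$ is formed with $R=R_t$;
\item setting one coordinate of $k$ to zero increases $F_t(k)$ by at most $\varepsilon_t$;
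\item $F_0(0)+\sum_{t\ge1}\varepsilon_t\le1$.
\end{enumerate}
Then the allocation of Algorithm~\ref{alg} is $\frac n{R_t}$-PROP1 after every round $t$.
\end{lemma}
\begin{proof}
Truncation affects only the recipient's coordinate. So if $F_{t-1}(k^{t-1})\le1$, then (a)--(c) give $F_t(k^t)\le F_{t-1}(k^{t-1})+\varepsilon_t$. By induction and (d), $F_t(k^t)\le F_0(0)+\varepsilon_1+\dots+\varepsilon_t\le1$ for all $t$. Now apply (a) and Lemma~\ref{lem:score}.
\end{proof}

We now define the potential. Fix $\nu,c>0$. The \emph{ranked potential} of a set $S$ of $q\ge1$ agents is
\[
P_S(k)=\min_{(a_1,\dots,a_q)}\ \sum_{j=1}^q\exp\big(\nu\,(k_{a_j}+c(j-1))\big),
\]
where the minimum is over all orderings of $S$. By the rearrangement inequality, it is attained by listing the agents in nonincreasing order of score. Given $S$, $k$, $y$ and $R$, we name the agents of $S$ by their positions $1,\dots,q$ in this order, breaking ties by index, and put
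\begin{gather*}
w_j=e^{\nu(k_j+c(j-1))},\qquad \tw_j=w_je^{\nu y_j},\\
P=\sum_{j}w_j=P_S(k),\qquad \tP=\sum_j\tw_j,\qquad P^+=\min_{i\in S}P_S(k[i]).
\end{gather*}
Thus $\tP$ is the value obtained if everyone in $S$ misses the good and the order is kept. Clearly
\begin{equation}\label{eq:basic}
P\le\tP\le e^\nu P\qquad\text{and}\qquad P_S(k[i])\le\tP\ \text{ for all } i\in N.
\end{equation}
All our algorithms rest on the next lemma. It compares the increase caused by missing the good with the reduction offered by the best recipient.

\begin{lemma}\label{lem:rank}
For all $k\in\mathbb R^n$, $y\in[0,1]^n$ and $R>0$,
\[
\tP-P\le s\,(\tP-P^+),\qquad\text{where}\quad s=\frac{1-e^{-\nu}+c\nu q/R}{1-e^{-c\nu}}.
\]
\end{lemma}
\begin{proof}
Let $\sigma=1-e^{-c\nu}$. Associate with agent $j$ the interval $I_j=[j,\,j+Ry_j/c]$. For $r\in[q]$, let $\theta_{jr}\in[0,1]$ be the length of $I_j\cap[r,r+1]$, so that $\theta_{jr}=0$ for $j>r$. We claim that
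\begin{equation}\label{eq:cell}
\sigma\sum_{j}\theta_{jr}\tw_j\le\tP-P^+\qquad\text{for every } r\in[q].
\end{equation}
If all $\theta_{jr}$ vanish, this follows from \eqref{eq:basic}. Otherwise let $i$ be the first agent with $\theta_{ir}>0$. Then $i\le r$ and $Ry_i/c\ge r-i+\theta_{ir}$. We bound $P_S(k[i])$ using the ordering in which $i$ moves to position $r$ and each of $i+1,\dots,r$ moves forward by one position. The term of agent $i$ is
\[
\tw_i\,e^{-\nu Ry_i+c\nu(r-i)}\le\tw_i\,e^{-c\nu\theta_{ir}}\le(1-\sigma\theta_{ir})\tw_i,
\]
by convexity of the exponential. For $i<j\le r$, the term of agent $j$ is $(1-\sigma)\tw_j\le(1-\sigma\theta_{jr})\tw_j$. Every other agent has term $\tw_j$ and $\theta_{jr}=0$. Summing the terms proves \eqref{eq:cell}.

Now fix $j$. If $I_j\subseteq[1,q+1]$, then $1-e^{-\nu y_j}\le\nu y_j=\frac{c\nu}{R}\sum_r\theta_{jr}$. Otherwise $\theta_{jq}=1$, and $1-e^{-\nu y_j}\le(1-e^{-\nu})\theta_{jq}$ because $y_j\le1$. Hence
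\[
\tP-P=\sum_j\tw_j(1-e^{-\nu y_j})\le\frac{c\nu}{R}\sum_{r=1}^q\sum_j\theta_{jr}\tw_j+(1-e^{-\nu})\sum_j\theta_{jq}\tw_j .
\]
Applying \eqref{eq:cell} to each sum over $j$ on the right finishes the proof.
\end{proof}

The ranked potential alone already gives a constant factor for exponentially many goods.

\begin{theorem}\label{thm:half}
For every $n\ge2$, there is a deterministic online algorithm whose allocation after every round $t$ is $\frac12\exp\big(-\sqrt{2\ln(n+t)/n}\big)$-PROP1.
\end{theorem}
\begin{proof}
Let $\nu_t=\sqrt{\ln(n+t)/(2n)}$ and $R_t=2n(1+\nu_t)e^{\nu_t}$. Let $F_t=e^{-\nu_tR_t}P_N$, where $P_N$ has parameters $\nu=\nu_t$ and $c=2$. We check the conditions of Lemma~\ref{lem:greedy}.

In sorted order, $F_t(k)=\sum_je^{\nu_t(k_j+2(j-1)-R_t)}$. If this sum is at most $1$, no exponent is positive. Then $k_j\le R_t$ for all $j$, and raising $R_t$ and $\nu_t$ increases no term. This is (a). For (b), the inequality $e^\nu\ge1+\nu$ gives
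\[
\frac{2\nu n}{R_t}=e^{-\nu}\frac{\nu}{1+\nu}\le e^{-\nu}-e^{-2\nu}.
\]
So $s\le1$ in Lemma~\ref{lem:rank}, and $P^+\le P$. Keeping the ordering fixed shows that (c) holds with $\varepsilon_t=e^{-\nu_t(R_t-2n)}$. Since $R_t-2n\ge4n\nu_t$, we have $\varepsilon_t\le(n+t)^{-2}$. Hence $F_0(0)\le n\varepsilon_0\le\frac1n$ and $\sum_{t\ge1}\varepsilon_t\le\frac1n$, which gives (d). Finally, $n/R_t\ge\frac12e^{-2\nu_t}$.
\end{proof}

\subsection{Without Additional Information: An Optimal Deterministic Algorithm}

\begin{theorem}\label{thm:alg}
For every $n\ge2$, there is a deterministic online algorithm whose allocation after every round $t$ is $\frac{n}{(n-1)(z(n,t)+1100)}$-PROP1.
\end{theorem}

Fix $\Lambda\ge1000$, and set
\[
R=(n-1)(\Lambda+100),\qquad \mu=\Lambda^{1/3}\ge10,\qquad \nu=\ln\mu,\qquad c=2 .
\]
The \emph{clustered potential} is
\[
\Phi_\Lambda(k)=\min_{(C_1,\dots,C_r)}\ \sum_{\ell=1}^r\Lambda^{10n_\ell}\,P_{C_\ell}(k)^3,\qquad n_\ell=|C_1|+\dots+|C_{\ell-1}|,
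\]
where the minimum is over all ordered partitions of $N$ into any number of nonempty \emph{clusters}.

The main task is to verify condition (b) of Lemma~\ref{lem:greedy}. Fix $k$, $y$, and a partition attaining $\Phi_\Lambda(k)$. When we discuss a cluster $C_\ell$, the symbols $q,w_j,\tw_j,P,\tP,P^+$ refer to $S=C_\ell$. Define
\[
W_\ell=\Lambda^{10n_\ell}P^3,\qquad \tW_\ell=\Lambda^{10n_\ell}\tP^3,\qquad
L_\ell=\tW_\ell-W_\ell,\qquad G_\ell=\tW_\ell-\Lambda^{10n_\ell}(P^+)^3 .
\]
We call $L_\ell$ the \emph{loss} and $G_\ell$ the \emph{gain} of the cluster. Both are nonnegative. The \emph{weight} of an agent $j\in C_\ell$ is $\omega_j=W_\ell w_j/P$. We first show that each single agent far outweighs the entire next cluster.

\begin{lemma}\label{lem:sep}
If $\ell<r$ and $j\in C_\ell$, then $\omega_j\ge\frac{\Lambda^4}{20}W_{\ell+1}$.
\end{lemma}
\begin{proof}
Merging two consecutive clusters or splitting a cluster leaves the terms of all other clusters unchanged. By minimality, neither operation lowers the sum.

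\emph{Merging.} Let $\tau=\mu^{2q}P_{C_{\ell+1}}(k)/P$. Since $\mu^6=\Lambda^2$, we have $W_{\ell+1}=\Lambda^{8q}\tau^3W_\ell$. Listing $C_{\ell+1}$ after $C_\ell$ shows that their union has ranked potential at most $(1+\tau)P$. Therefore
\[
\Lambda^{8q}\tau^3\le(1+\tau)^3-1\le7\max\{\tau,\tau^3\}.
\]
As $\Lambda^{8q}>7$, this forces $\tau<1$, and then
\begin{equation}\label{eq:merge}
\tau\le\sqrt7\,\Lambda^{-4q}\qquad\text{and}\qquad W_{\ell+1}\le7\tau W_\ell\le20\Lambda^{-4q}W_\ell .
\end{equation}

\emph{Splitting.} Let $u=(w_j+\dots+w_q)/P\in(0,1]$. If $j\ge2$, split $C_\ell$ just before position $j$. The two parts have ranked potentials $(1-u)P$ and $\mu^{-2(j-1)}uP$. Therefore
\[
\Lambda^{8(j-1)}u^3\ge1-(1-u)^3\ge u,
\]
so $u\ge\Lambda^{-4(j-1)}$. This bound also holds for $j=1$. Scores are nonincreasing within the cluster, so $w_{j+d}\le\mu^{2d}w_j$ and $uP\le(1+\mu^2)^{q-j}w_j\le\Lambda^{q-j}w_j$. It follows that
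\begin{equation}\label{eq:split}
w_j/P\ge\Lambda^{-4(j-1)-(q-j)}\ge\Lambda^{-4(q-1)}.
\end{equation}
The lemma follows from \eqref{eq:merge} and \eqref{eq:split}.
\end{proof}

Next we bound the loss of a cluster in two ways. The first bound always applies. The second is much stronger, and applies when the gain is small compared with the weight of every member.

\begin{lemma}\label{lem:loss}
Every cluster $C_\ell$ satisfies the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $L_\ell\le\big(1-\frac1\Lambda+\frac{27}{\Lambda^2}\big)G_\ell$.
\item If $0<\varepsilon<1$ and $G_\ell\le\varepsilon\omega_j$ for all $j\in C_\ell$, then $L_\ell\le\frac{|C_\ell|}{R(1-\varepsilon)^2}\,G_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $a=P/\tP$ and $b=P^+/\tP$. By \eqref{eq:basic}, $a\ge1/\mu$ and $0<b\le1$. The assertion is equivalent to
\[
a^3-b^3\ge\Big(\frac1\Lambda-\frac{27}{\Lambda^2}\Big)(1-b^3).
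\]
If $b\le3/\mu^2$, this holds because $a^3\ge1/\Lambda$ and $b^3\le27/\Lambda^2$. Assume $b>3/\mu^2$. We have $q/R\le2/\mu^3$, and $4\ln\mu\le\mu$ for $\mu\ge10$, so $2\nu q/R\le\mu^{-2}$. The coefficient in Lemma~\ref{lem:rank} thus satisfies $1-s\ge\mu^{-1}-2\mu^{-2}$, and that lemma gives
\[
a-b\ge(1-s)(1-b)\ge\frac1\mu\Big(1-\frac2\mu\Big)(1-b).
\]
Also $a^2+ab+b^2\ge\mu^{-2}\big(1+\mu(b+b^2)\big)$, since $a\ge1/\mu$. Multiplying these two inequalities,
\[
a^3-b^3\ge\frac{1-b}{\Lambda}\Big(1-\frac2\mu+(\mu-2)(b+b^2)\Big)\ge\frac{1-b}{\Lambda}(1+b+b^2)=\frac{1-b^3}{\Lambda}.
\]
The second step uses $(\mu-3)b\ge3(\mu-3)/\mu^2\ge2/\mu$.

(ii) For $j\in C_\ell$, let $\xi_j=1-e^{-\nu Ry_j}$ and $\delta_j=\xi_j\tw_j/\tP$, so that $0\le\delta_j\le\xi_j<1$. Giving the good to $j$ and keeping the order shows that $P^+\le(1-\delta_j)\tP$. Hence
\[
G_\ell\ge\tW_\ell\big(1-(1-\delta_j)^3\big)\ge\tW_\ell\,\delta_j\max\{1,\,3(1-\delta_j)\}.
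\]
Now $\tW_\ell\delta_j=\Lambda^{10n_\ell}\tP^2\tw_j\xi_j\ge\omega_j\xi_j$, so the hypothesis gives $\delta_j\le\xi_j\le\varepsilon$. Consequently
\[
3\tW_\ell\delta_j\le\frac{G_\ell}{1-\varepsilon}\qquad\text{and}\qquad \nu Ry_j=-\ln(1-\xi_j)\le\frac{\xi_j}{1-\varepsilon}.
\]
Using $\tP^3-P^3\le3\tP^2(\tP-P)$ and $\tP-P\le\sum_j\tw_j\nu y_j$, we conclude that
\[
L_\ell\le3\tW_\ell\sum_j\frac{\tw_j\,\nu y_j}{\tP}\le\frac{1}{R(1-\varepsilon)}\sum_j3\tW_\ell\delta_j\le\frac{q\,G_\ell}{R(1-\varepsilon)^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:step}
For all $k\in\mathbb R^n$ and $y\in[0,1]^n$, we have $\min_i\Phi_\Lambda(k[i])\le\Phi_\Lambda(k)$.
\end{proposition}
\begin{proof}
Let $G=\max_\ell G_\ell$. Keep the partition, and give the good to the best recipient in a cluster of gain $G$. By \eqref{eq:basic}, the resulting potential is at most $\sum_\ell\tW_\ell-G=\Phi_\Lambda(k)+\sum_\ell L_\ell-G$. It remains to show that $\sum_\ell L_\ell\le G$.

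Call $C_\ell$ \emph{heavy} if $W_\ell\ge G/\Lambda^3$, and \emph{light} otherwise. Lemma~\ref{lem:sep} implies $W_\ell\ge2W_{\ell+1}$, so the heavy clusters come first. We divide the clusters into three groups, each possibly empty.
\begin{itemize}
\item The light clusters have $\sum W_\ell\le2G/\Lambda^3$. Since $L_\ell\le\tW_\ell\le\Lambda W_\ell$, their total loss is at most $\frac{2}{\Lambda^2}G$.
\item The last heavy cluster has loss at most $\big(1-\frac1\Lambda+\frac{27}{\Lambda^2}\big)G$, by Lemma~\ref{lem:loss}(i).
\item Every other heavy cluster is followed by a heavy one. By Lemma~\ref{lem:sep}, its members have weight at least $\Lambda G/20$, so Lemma~\ref{lem:loss}(ii) applies with $\varepsilon=20/\Lambda$. These clusters contain at most $n-1$ agents altogether. Their total loss is therefore at most
\[
\frac{G}{(\Lambda+100)(1-20/\Lambda)^2}\le\Big(\frac1\Lambda-\frac{29}{\Lambda^2}\Big)G.
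\]
Here we used $(\Lambda+100)(1-\frac{20}{\Lambda})^2(1-\frac{29}{\Lambda})\ge(\Lambda+100)(1-\frac{69}{\Lambda})\ge\Lambda$ for $\Lambda\ge1000$.
\end{itemize}
The three bounds add up to $G$.
\end{proof}

To dispense with knowledge of $m$, we let $\Lambda$ grow with time.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\Lambda_0=1000$ and $\Lambda_t=\max\{1000,\lceil z(n,t)\rceil\}$ for $t\ge1$. Run Algorithm~\ref{alg} with
\[
R_t=(n-1)(\Lambda_t+100),\qquad F_t=\Lambda_t^{-R_t}\,\Phi_{\Lambda_t}.
\]
As $R_t\le(n-1)(z(n,t)+1100)$, it suffices to check the conditions of Lemma~\ref{lem:greedy}.

For a minimizing partition, with each cluster in sorted order,
\[
F_t(k)=\sum_\ell\Big(\sum_{j\in C_\ell}\Lambda_t^{(k_j+2(j-1)+10n_\ell-R_t)/3}\Big)^3,
\]
where agents are named by their positions within their clusters. If $F_t(k)\le1$, no exponent of $\Lambda_t$ is positive. Then all scores are at most $R_t$, and raising $R_t$ and $\Lambda_t$ does not increase the expression. This is (a). Condition (b) is Proposition~\ref{prop:step}.

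For (c), remove the agent whose score is set to zero from her cluster, delete that cluster if it becomes empty, and append her as a new last cluster. No other agent's exponent increases, and the new cluster contributes
\[
\varepsilon_t=\Lambda_t^{10(n-1)-R_t}=\Lambda_t^{-(n-1)(\Lambda_t+90)}.
\]
For (d), the partition into singletons gives $F_0(0)\le n\varepsilon_0\le\frac12$. For an integer $d\ge1000$, the equality $\Lambda_t=d$ implies $t\le d^{(n-1)d}$. Hence $\sum_{t\ge1}\varepsilon_t\le\sum_{d\ge1000}d^{-90(n-1)}\le\frac12$.
\end{proof}

The algorithm is efficient. For $j\in C_\ell$ and $i\in C_{\ell+1}$ in a minimizing partition, \eqref{eq:merge} and \eqref{eq:split} give $\mu^{k_j+2q}\ge w_j>\tau P\ge\mu^{k_i+2q}$, so $k_j>k_i$. The clusters are thus intervals of the sorted order, and dynamic programming evaluates $\Phi_\Lambda$ with $O(n^2)$ arithmetic operations and exponentiations. Each round needs $n$ evaluations.

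\subsection{Without Additional Information: An Impossibility Result}

\begin{theorem}\label{thm:lb}
Let $R=(n-1)(z(n,m)-2)$, and suppose $R>n$. There is an adaptive adversary that presents exactly $m$ goods, with values in $[0,1]$, such that for every sequence of recipients the final allocation is not $\frac nR$-PROP1.
\end{theorem}

The adversary works in blocks. Agent $n$ must receive a good in every block, and whenever she does, the other agents fall behind by a fixed amount on average. We state the construction with free parameters, since we use it again in Section~\ref{sec:pred}.

\begin{lemma}\label{lem:adv}
Let $\Lambda>1$ and $R,D>0$. Using at most $(D+1)(R+1)\Lambda^R$ goods with values in $[0,1]$, an adaptive adversary can force one of the following outcomes:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $V_i>(n-1)\Lambda B_i+D$ for some agent $i<n$;
\item $V_n>R(B_n+U_n)$.
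\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=\lfloor R\rfloor+1$ and $K=\lfloor D\Lambda^{J-1}\rfloor+1$, and choose $0<\eta<1-R/J$. There are at most $K$ blocks of at most $J$ goods each, and $KJ\le(D+1)(R+1)\Lambda^R$. The $j$th good of block $b$ has value $\Lambda^{j-J}$ for agents $1,\dots,n-1$ and value $\eta^{K-b}$ for agent $n$. A block ends as soon as agent $n$ receives a good. If she misses all $J$ goods of a block, the adversary stops.

Suppose that this happens in block $b$, and let $u=\eta^{K-b}$. Agent $n$ owns one good from each earlier block, and $U_n=u$. So $B_n+U_n\le u/(1-\eta)<Ju/R\le V_n/R$, which is outcome (ii).

Otherwise agent $n$ receives a good in each of the $K$ blocks. Consider $X=V_1-\Lambda\sum_{i<n}B_i$. A block that ends with its $j$th good changes $X$ by
\[
\Lambda^{j-J}-(\Lambda-1)\sum_{d=1}^{j-1}\Lambda^{d-J}=\Lambda^{1-J}.
\]
At the end, $X=K\Lambda^{1-J}>D$. Since $V_1=\dots=V_{n-1}$, an agent $i<n$ with smallest $B_i$ satisfies (i).
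\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Write $z=z(n,m)$. The assumption $R>n$ implies $z>3$. Apply Lemma~\ref{lem:adv} with $\Lambda=z-2$ and $D=R=(n-1)\Lambda$. As $U_i\le1$, both outcomes give an agent with $V_i>R(B_i+U_i)$. Since $R+1\le(n-1)z\le z^{n-1}$, the number of goods used is at most
\[
(R+1)^2\Lambda^R\le z^{2(n-1)}z^{(n-1)(z-2)}=m.
\]
The adversary fills the remaining rounds with goods of value zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The upper bound on $1/\rho^*$ is Theorem~\ref{thm:alg}. The lower bound is Theorem~\ref{thm:lb} if $(n-1)(z-2)>n$, and follows from $\rho^*\le1$ otherwise.

For the corollary, note that $z\ln z=\frac{n}{n-1}x\in[x,2x]$. If $x$ is bounded, then so is $z$, and $\rho^*=\Theta(1)$. If $x\to\infty$, then $\ln z=(1+o(1))\ln x$ uniformly in $n$. Hence $\frac{n-1}{n}z=\frac{x}{\ln z}=(1+o(1))\frac{x}{\ln x}$.
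\end{proof}

\section{A Consistent and Robust Algorithm}\label{sec:pred}

\subsection{With Arbitrary Predictions: A Deterministic Algorithm}

We make a consistent algorithm robust by running it with additional \emph{virtual} agents. A virtual agent values a good according to how much the ranked potential would grow if every real agent missed it. The consistent algorithm has to treat the virtual agents fairly, and we use the goods they win to reduce the potential.

\begin{theorem}\label{thm:robust}
Let $h\in[n]$ and $\alpha\in(0,1]$, and let $\mathcal A$ be a deterministic $\alpha$-consistent algorithm for $n+h$ agents. Then there is a deterministic algorithm for $n$ agents such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item it is $\frac{\alpha n}{n+h}$-consistent;
\item under arbitrary predictions, its allocation after every round $t$ is $\frac{\alpha h}{8(n+h)}\cdot\frac{n}{n+\ln(t+2)}$-PROP1.
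\end{enumerate}
\end{theorem}
\begin{proof}
Set $\gamma=\frac{\alpha h}{n+h}$, $c=4/\gamma$, $\nu=1/c$ and $R_t=2c(n+\ln(t+2))$. For $S=N$ and $R=R_t$, the coefficient in Lemma~\ref{lem:rank} satisfies
\[
s\le\frac{1/c+1/(2c)}{1-1/e}\le\gamma.
\]
The algorithm maintains the scores \eqref{eq:score} and the quantity $Z^t=P_N(k^t)+(t+1)e^n$. In round $t$, it computes $\tP$ from $k^{t-1}$ and $y^t$, and sets
\[
\tZ^t=\tP+te^n,\qquad b_t=c\ln(\tZ^t/Z^{t-1}).
\]
By \eqref{eq:basic}, $b_t\in[0,1]$.

The algorithm simulates $\mathcal A$ on the $n$ real agents and $h$ virtual agents. Real agent $i$ has prediction $p_i$ and value $\min\{v_i(g_t),p_i\}$ for $g_t$. Each virtual agent has prediction $1$ and value $b_t$. No simulated value exceeds its prediction, so every prefix of the simulation extends to an instance with accurate predictions. If $\mathcal A$ selects a real agent, she receives $g_t$. If $\mathcal A$ selects a virtual agent, $g_t$ goes to a real agent $i$ minimizing $P_N(k[i])$, where $k[i]$ is formed from $k^{t-1}$, $y^t$ and $R_t$.

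\emph{Consistency.} Suppose that the predictions are accurate. Extend the simulation by one imaginary good, of value $0$ for the real agents and $1$ for the virtual agents. All $n+h$ predictions are now accurate, so every real agent has $B_i+U_i\ge\alpha V_i/(n+h)$ with respect to her simulated bundle. Her actual bundle contains all real goods in her simulated one, and $B_i+U_i$ cannot decrease when goods are moved into her bundle. This proves (i).

\emph{Robustness.} Fix $t$, and let $T\subseteq[t]$ be the set of rounds won by virtual agents. Extend the first $t$ rounds of the simulation by one imaginary good that every agent values at her prediction. Summing the guarantee of $\mathcal A$ over the virtual agents gives
\begin{equation}\label{eq:virtual}
\sum_{\tau\in T}b_\tau+1+h\ge\gamma\sum_{\tau=1}^tb_\tau .
\end{equation}
For a round $\tau\le t$, let $\hZ^\tau=P_N(k[i_\tau])+\tau e^n$, where $k[i_\tau]$ is the score vector of that round before truncation. By \eqref{eq:basic}, $\hZ^\tau\le\tZ^\tau$. If $\tau\in T$, then Lemma~\ref{lem:rank} and the weighted AM--GM inequality give
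\[
Z^{\tau-1}\ge(1-\gamma)\tZ^\tau+\gamma\hZ^\tau\ge(\tZ^\tau)^{1-\gamma}(\hZ^\tau)^\gamma,
\]
that is, $c\ln\hZ^\tau\le c\ln\tZ^\tau-b_\tau/\gamma$. Truncation adds at most $e^{n-1}$ to $P_N$, so $Z^\tau\le\hZ^\tau+2e^n\le(1+2/\tau)\hZ^\tau$. In every round, therefore,
\[
c\ln Z^\tau\le c\ln Z^{\tau-1}+b_\tau-\mathbf 1_{\{\tau\in T\}}\frac{b_\tau}{\gamma}+c\ln\frac{\tau+2}{\tau}.
\]
We sum over $\tau$ and use \eqref{eq:virtual} and $Z^0\le2e^n$. For every agent $i$, this yields
\[
k_i^t\le c\ln Z^t\le cn+\frac{h+1}{\gamma}+c\ln\big((t+1)(t+2)\big)\le R_t,
\]
since $(h+1)/\gamma=c(h+1)/4\le cn$. Lemma~\ref{lem:score} now gives (ii).
\end{proof}

We combine this with two known results. Neoh and Teh~\cite{NT} give a deterministic $\frac{19}{30}$-consistent algorithm for any number of agents. Du and Sun~\cite[Theorem~5.1]{DS} give a deterministic $\frac12$-consistent algorithm with robustness at least $\frac{3}{184\log(nm)}$. Neither algorithm needs to know $m$. The next corollary is the only place where our proofs rely on earlier work.

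\begin{corollary}\label{cor:robust}
For every $n\ge2$, there is a deterministic $\frac12$-consistent algorithm with robustness $\Omega(\min\{1,\frac{n}{\log m}\})$ on $m\ge2$ goods, where the implied constant is absolute.
\end{corollary}
\begin{proof}
For $n\le3$, use the algorithm of Du and Sun. For $n\ge4$, apply Theorem~\ref{thm:robust} to the algorithm of Neoh and Teh with $h=\lfloor n/4\rfloor$. Then $\frac{h}{n+h}\ge\frac18$, and the consistency is at least $\frac45\cdot\frac{19}{30}>\frac12$.
\end{proof}

Taking $h=\lfloor\varepsilon n\rfloor$ for a small constant $\varepsilon$ gives the same order of robustness with any fixed consistency below $\frac{19}{30}$, once $n$ is large enough.

\subsection{With Arbitrary Predictions: An Impossibility Result}

A consistent algorithm must keep every agent close to a constant fraction of her share for as long as the predictions could still turn out to be accurate. This lets the adversary of Lemma~\ref{lem:adv} use a constant $\Lambda$.

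\begin{theorem}\label{thm:robust-lb}
For all $n\ge2$, $m\ge2$ and $\beta\in(0,1]$, every $\beta$-consistent algorithm has robustness at most $\frac{2n\ln(2e/\beta)}{\ln m}$ on $m$ goods.
\end{theorem}
\begin{proof}
Let $R=\frac{\ln m}{2\ln(2e/\beta)}$. We may assume $R>n$, since otherwise the bound is at least $1$. Announce $p_1=\dots=p_n=1$, and apply Lemma~\ref{lem:adv} with $\Lambda=\frac{n}{(n-1)\beta}\le\frac2\beta$ and $D=\frac{2n}{\beta}$. We have
\[
(R+1)\Lambda^R\le(2e/\beta)^R=\sqrt m\qquad\text{and}\qquad D+1\le3n/\beta\le(2e/\beta)^n\le\sqrt m,
\]
so at most $m$ goods are used.

In outcome (i), some agent has $B_i+2<\beta V_i/n$. One further good of value $1$ for everyone would make the predictions accurate. After it, her bundle would be worth at most $B_i+1$ and her best missed good at most $1$, contradicting $\beta$-consistency. So outcome (ii) occurs. Padding with goods of value zero gives an instance with $m$ goods on which the allocation is not $\frac nR$-PROP1.
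\end{proof}

\section{Conclusion}

We determined the reciprocal of the optimal online PROP1 ratio up to an absolute additive constant, for every number of agents and goods. The order of the ratio depends only on $\frac{\ln m}{n}$: it is constant while $m$ is at most exponential in $n$, and for fixed $n$ the ratio is asymptotic to $\frac{n\ln\ln m}{\ln m}$. For $\frac12$-consistent algorithms with MIV predictions, the optimal robustness is $\Theta(\min\{1,\frac n{\log m}\})$.

Two constants remain undetermined. When $m=2^{O(n)}$, Theorem~\ref{thm:main} gives the order of $\rho^*$ but not its leading constant, and we do not claim that the factor $\frac12$ in Theorem~\ref{thm:half} is best possible. The optimal ratio under accurate MIV predictions also remains open.

\end{document}
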